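\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Bubble towers in dimensions five and six]{Bubble towers of every height for the Brezis--Nirenberg problem in dimensions five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-\Delta u=\lambda u+|u|^{2^*-2}u$, with zero boundary data, in a smooth bounded domain of $\R^N$. It is known that for $N\le 6$ two standard bubbles cannot be stacked at one point as $\lambda\to0$. We show that, once sign-changing bubbles are admitted, the threshold for the existence of towers is $N=5$ instead of $N=7$.

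If $N=5,6$, in every domain and for every small $\lambda$ there are towers of every height, and their nodal set does not touch the boundary. If $N=3,4$, there is no tower of bubbles with regular nodal sets, whether or not the bubbles change sign.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain and let $2^*=\frac{2N}{N-2}$. We are concerned with sign-changing solutions of the problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=\lambda u+|u|^{2^*-2}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
introduced by Brezis and Nirenberg \cite{BN}, when $\lambda>0$ is small. An up-to-date account of the existence theory can be found in \cite{HLWW}.

For $N\ge7$ there are infinitely many sign-changing solutions for every $\lambda>0$, see \cite{DS,SZ}. In a ball there are radial ones with any number of nodes \cite{CSS}. As $\lambda\to0$, the least energy radial nodal solution looks like a \emph{tower} of two bubbles, which concentrate at the same point with different speeds \cite{Iac}. For $N\geq 7$, towers of two bubbles were constructed in symmetric domains by Iacopetti and Vaira \cite{IV}, and towers of any number of bubbles by Premoselli \cite{Pre}.

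For $N=4,5,6$, Atkinson, Brezis and Peletier \cite{ABP} proved that a ball carries no radial nodal solution if $\lambda$ is small, see also \cite{AY}. Iacopetti and Pacella \cite{IP} asked in which form this survives in a general domain. They indicated two candidates for the role of the radial solutions: solutions whose nodal set does not touch the boundary, and bubble towers. They then excluded towers of two standard bubbles, under a pointwise assumption on the remainder. See \cite{Dam} for a later nonexistence result at the same energy level, and \cite{BEP} for $N=3$. Towers have accordingly been regarded as a feature of the dimensions $N\ge7$.

Here we show that this is due to the choice of the profile. By a \emph{bubble} we mean any nontrivial solution $Q\in D^{1,2}(\R^N)$ of $-\Delta Q=|Q|^{2^*-2}Q$. These are the profiles which can appear when solutions of bounded energy blow up. Every bubble has an expansion
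\[
Q(y)=a_Q|y|^{2-N}+b_Q\cdot y\,|y|^{-N}+O(|y|^{-N}),\qquad |y|\to\infty .
\]
We call $Q$ \emph{regular} if $Q$ and $\nabla Q$ have no common zero and $(a_Q,b_Q)\ne0$. This means that $0$ is a regular value of the corresponding function on $\mathbb S^N$. The bubbles of one sign, called standard, are regular. We write $Q_{\delta,\xi}(x)=\delta^{-\frac{N-2}2}Q(\frac{x-\xi}{\delta})$ and $\|u\|^2=\int|\nabla u|^2$, and we denote by $P$ the projection onto $H^1_0(\Omega)$.

\begin{teo}\label{T1}
Let $N=5,6$ and let $\Omega\subset\R^N$ be any smooth bounded domain. There exist $\lambda_0,C>0$ and a compact family $\mathcal Q$ of regular bubbles with the following property. For every $\lambda\in(0,\lambda_0)$ and every $m\ge1$, problem \eqref{BN} has a sign-changing solution
\[
u=\sum_{j=1}^mPQ^j_{\delta_j,\xi_j}+w,\qquad Q^j\in\mathcal Q,\quad \|w\|\le C\lambda ,
\]
where $\dist(\xi_1,\partial\Omega)\ge 1/C$, $|\xi_{j+1}-\xi_j|\le C\delta_j$ and, up to factors in $[1/C,C]$,
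\begin{equation}\label{speeds}
\delta_1\asymp\lambda^{\frac1{N-4}},\qquad \frac{\delta_{j+1}}{\delta_j}\asymp(\lambda\delta_j^2)^{\frac2{N-4}} .
\end{equation}
Moreover $\|u\|^2\ge m/C$, and $u>0$ near $\partial\Omega$, so that the nodal set of $u$ does not touch the boundary.
\end{teo}

No symmetry or nondegeneracy is required of $\Omega$, and $\lambda_0$ does not depend on $m$. Hence, for $N=5,6$ and each small $\lambda$, both classes indicated in \cite{IP} contain infinitely many solutions in every domain, the ball included. By \eqref{speeds} the concentration speeds are $\lambda,\lambda^7,\lambda^{37},\dots$ if $N=5$, and $\lambda^{1/2},\lambda^{5/2},\lambda^{17/2},\dots$ if $N=6$.

The second result shows that both the restriction $N\ge5$ and the use of sign-changing profiles are necessary.

\begin{teo}\label{T2}
Let $3\le N\le6$, $m\ge2$, and let $Q^1,\dots,Q^m$ be regular bubbles. Assume that a sequence of solutions of \eqref{BN}, with bounded $\lambda$ and extended by zero, satisfies
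\[
\Big\|u-\sum_{j=1}^mQ^j_{\delta_j,\xi_j}\Big\|\to0,\qquad \delta_1=o(\dist(\xi_1,\partial\Omega)),\quad \delta_{j+1}=o(\delta_j),\quad |\xi_{j+1}-\xi_j|=O(\delta_j),
\]
with $\xi_1\in\Omega$. Then $N\ge5$, and at least one of $Q^{m-1}$, $Q^m$ changes sign.
\end{teo}

This contains the nonexistence theorem of \cite{IP}, with no pointwise assumption. Together with \cite{IV,Pre}, the two theorems say that \emph{towers of regular bubbles exist exactly in the dimensions $N\ge5$}. We leave open whether bubbles with a singular zero can form towers when $N=3,4$. Our construction also gives no information for $\lambda\ge\lambda_0$.

Let us describe the mechanism. A bubble $Q$ of scale $\mu$, placed at a point $\xi$ of a larger bubble $V$, changes the energy by approximately
\[
-c_1\,a_QV(\xi)\,\mu^{\frac{N-2}2}-c_2\,b_Q\cdot\nabla V(\xi)\,\mu^{\frac N2}-c_3\,\tau\mu^2 ,
\]
where $\tau\ll1$ is the rescaled parameter $\lambda$. If $N\le 6$ and $a_QV(\xi)\ne0$, the first term cannot be balanced. This is the obstruction found in \cite{IP}. For sign-changing bubbles, however, both $a_Q$ and $V(\xi)$ can be moved across zero, and their product has a saddle point where both vanish. There the other two terms compete, and they balance at a small scale exactly when $N/2>2$. Thus each bubble of our towers sits on the nodal set of the previous one and, seen from it, is a dipole.

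The profiles are conformal images of a solution found by del Pino, Musso, Pacard and Pistoia \cite{DMPP}, whose nondegeneracy was proved by Musso and Wei \cite{MW}. The idea of inverting this solution at one of its zeros, so that $a_Q=0$, is due to Sun, Wei and Yang \cite{SWY1,SWY2}. They used it for the three-dimensional problem in balls and in symmetric domains. Sign-changing bubbles were also used to construct blow-up on manifolds, see for instance \cite{PV}. What is new here is the stacking along nodal sets, with estimates that are uniform in the height.

Section 2 contains some preliminaries, and Section 3 the reduction to finite dimensions. Theorem \ref{T1} is proved in Section 4 and Theorem \ref{T2} in Section 5.

\section{Some preliminary results}
We set $p=2^*-1$, $f(s)=|s|^{p-1}s$, $r=\frac{2N}{N+2}$ and $\omega=|\mathbb S^{N-1}|$. We write $|\cdot|_q$ for the $L^q$-norm and $\langle\cdot,\cdot\rangle$ for the scalar product of $H_0^1(\Omega)$. The energy is
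\[
I(u)=\frac12\|u\|^2-\frac\lambda2|u|_2^2-\frac1{2^*}|u|_{2^*}^{2^*}.
\]
In Sections 2--4 we assume $N\in\{5,6\}$. Then $2\le p\le3$, and therefore
\begin{equation}\label{elem}
|f(A+B)-f(A)-f'(A)B-f(B)|\lesssim\min\{|A|^{p-2}B^2,\ |A||B|^{p-1}\}.
\end{equation}

\subsection*{The profile}
Let $U$ be the positive bubble proportional to $(1+|y|^2)^{\frac{2-N}2}$. We use the following result of \cite{DMPP} and \cite{MW}. Along a sequence $k\to\infty$ there are bubbles
\[
Q^{(k)}=U-\sum_{l=1}^kU_l+\phi_k,\qquad |\phi_k|\le o(1)\Big(U+\sum_{l=1}^kU_l\Big).
\]
Here $U_l=U_{\varepsilon_k,\eta_l}$ with $\varepsilon_k\asymp k^{-2}$ and $\eta_l=\sqrt{1-\varepsilon_k^2}\,(e^{2\pi il/k},0)\in\mathbb C\times\R^{N-2}$, and the balancing condition $\sum_{l\ge2}U_l(\eta_1)=(1+o(1))U(\eta_1)$ holds. These bubbles are \emph{nondegenerate}: every $D^{1,2}$ solution of $-\Delta Z=f'(Q^{(k)})Z$ is tangent to the orbit of $Q^{(k)}$ under the conformal group.

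\begin{lem}\label{Lreg}
For $k$ large, $Q^{(k)}$ is regular.
\end{lem}
\begin{proof}
Clearly $a_{Q^{(k)}}>0$. Suppose that $Q^{(k)}$ and its gradient vanish at $y_k$. Then $\sum_lU_l(y_k)=(1+o(1))U(y_k)$. It follows that $y_k$ is at distance $O(1/k)$ from the circle through the points $\eta_l$, and at distance at least $c/k$ from each of them. Dilate by the factor $k/2\pi$ around the nearest point $\eta_l$. By the balancing condition and the equation, up to a rotation $Q^{(k)}$ converges in $C^1_{loc}(\R^N\setminus\mathbb Ze)$, $|e|=1$, to a positive multiple of
\[
h(y)=1-c_0\sum_{l\in\mathbb Z}|y-le|^{2-N},\qquad c_0^{-1}=2\sum_{l\ge1}l^{2-N}.
\]
So $h$ and $\nabla h$ have a common zero. But off the axis $\R e$ the derivative of $h$ in the direction away from the axis is positive. On the axis $h<0$, because $(l-s)^{2-N}+(l-1+s)^{2-N}>2l^{2-N}$ for $0<s<1$ and $l\ge1$. This is a contradiction.
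\end{proof}

We fix such a $k$, and we let $Q$ be the Kelvin transform of $Q^{(k)}$ about a point where $Q^{(k)}<0$. Then $Q$ is nondegenerate, regular, and negative near infinity. Since $f\in C^{1,1}_{loc}$, the corresponding function on the sphere is of class $C^3$. The set $\{Q>0\}$ is bounded, and $\Sigma=\{Q=0\}$ is a compact hypersurface with unit normal $n=\nabla Q/|\nabla Q|$. We fix tubular coordinates $\Gamma(\sigma,a)$, for $\sigma\in\Sigma$ and $|a|$ small, such that $\Gamma(\sigma,0)=\sigma$ and $Q(\Gamma(\sigma,a))=a$.

For $z$ in a bounded set let
\[
Q_z(y)=|y|^{2-N}Q\Big(z+\frac y{|y|^2}\Big),\qquad M(z)=\int_{\R^N}Q_z^2 .
\]
The function $M$ is positive and $C^1$, because $N\geq5$. We have $a_{Q_z}=Q(z)$ and $b_{Q_z}=\nabla Q(z)$. Hence, by Green's formula,
\begin{equation}\label{moments}
\int_{\R^N}f(Q_z)=(N-2)\omega\,Q(z),\qquad \int_{\R^N}y\,f(Q_z)=\omega\nabla Q(z).
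\end{equation}
For $\theta=(\delta,\xi,z,R)$, with $R\in O(N)$, we set
\[
W_\theta(x)=\delta^{-\frac{N-2}2}Q_z\Big(\frac{R^{-1}(x-\xi)}\delta\Big),\qquad \Theta_\theta(x)=\frac{\delta^{\frac{N-2}2}}{(\delta+|x-\xi|)^{N-2}} .
\]
The derivatives $\delta\partial_\delta$, $\delta\partial_\xi$, $\partial_z$, $\partial_R$ generate all infinitesimal conformal transformations. By nondegeneracy, their action on $W_\theta$ spans the kernel $T_\theta$ of $-\Delta-f'(W_\theta)$. If $Z$ is $W_\theta$, or one of its first or second derivatives of this kind, then $|Z|\lesssim\Theta_\theta$ and $|\Delta Z|\lesssim\Theta_\theta^p$.

\begin{lem}\label{Lexp}
Let $v$ be bounded in $C^{2,1/2}(\R^N)$, let $\delta\le1$, and let $\partial$ be any of $\delta\partial_\delta,\partial_\xi,\partial_z,\partial_R$. Then
\[
\partial\int_{\R^N}f(W_\theta)v=\omega\,\partial\Big[(N-2)\delta^{\frac{N-2}2}Q(z)v(\xi)+\delta^{\frac N2}R\nabla Q(z)\cdot\nabla v(\xi)\Big]+O(\delta^{\frac{N+1}2}).
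\]
\end{lem}
\begin{proof}
By \eqref{moments}, the difference of the two functions being differentiated is
\[
\delta^{\frac{N-2}2}\int_{\R^N} f(Q_z)(y)\big\{v(\xi+\delta Ry)-v(\xi)-\delta Ry\cdot\nabla v(\xi)\big\}\,dy .
\]
The term in braces and its derivatives $\partial$ are $O(|\delta y|^{3/2})$, while $|f(Q_z)|+|\partial_zf(Q_z)|\lesssim(1+|y|)^{-N-2}$.
\end{proof}

\subsection*{The configurations}
We now define a compact set $\X$ of coordinates, each point of which determines parameters $\theta_j=(\delta_j,\xi_j,z_j,R_j)$, $j=1,\dots,m$. We write
\[
W_j=W_{\theta_j},\qquad\Theta_j=\Theta_{\theta_j},\qquad t_j=\lambda\delta_j^2,\qquad \mu_j=\delta_j/\delta_{j-1}\quad(\delta_0=1).
\]
Let $H(\cdot,\xi)$ be the harmonic function in $\Omega$ with boundary values $|x-\xi|^{2-N}$. The Robin function $H(\xi,\xi)$ is positive and tends to $+\infty$ at $\partial\Omega$. We fix three constants.
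\begin{itemize}
\item A regular value $H_0$ of the Robin function, larger than its minimum.
\item A small $\varepsilon>0$ such that $\nabla Q\cdot\nabla\big(Q^2M^{-\frac{N-2}2}\big)>0$ on $\{Q=\varepsilon\}$.
\item A small $\rho>0$, with $\rho<\dist(\{Q\ge\varepsilon\},\Sigma)$. Its smallness depends only on $Q$ and $\varepsilon$, and is used again in Section 4.
\end{itemize}

\emph{First level.} The coordinates are $(\xi_1,z_1,R_1,s_1)$, subject to
\[
H(\xi_1,\xi_1)\le H_0,\qquad Q(z_1)\ge\varepsilon,\qquad R_1\in O(N),\qquad \tfrac12\le s_1\le\tfrac54 .
\]
We put
\[
\delta_1=s_1\delta_*,\qquad \delta_*^{N-4}=\frac{2\lambda M(z_1)}{(N-2)^2\omega\,Q(z_1)^2H(\xi_1,\xi_1)},\qquad \zeta_1=z_1 .
\]

\emph{Level $j\ge2$.} The coordinates are $\sigma_j,\zeta_j\in\Sigma$, $S_j\in O(N)$ and $s_j,A_j,B_j\in\R$, subject to
\[
-S_jn(\zeta_j)\cdot n(\sigma_j)\ge\tfrac12,\qquad|\sigma_j-\zeta_{j-1}|\ge\rho,\qquad\tfrac12\le s_j\le\tfrac54,\qquad|A_j\pm B_j|\le1 .
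\]
Let $\nu_j=t_{j-1}^{2/(N-4)}$, $\alpha_j=\nu_j|\log\nu_j|$ and $\beta_j=\nu_j^{1/3}$. We put
\begin{gather*}
z_j=\Gamma(\zeta_j,\alpha_jA_j),\qquad x_j=\Gamma(\sigma_j,\beta_jB_j),\qquad e_j=x_j-z_{j-1},\\
\xi_j=\xi_{j-1}+\delta_{j-1}R_{j-1}\frac{e_j}{|e_j|^2},\qquad R_j=R_{j-1}\Big(\mathrm{Id}-2\frac{e_j\otimes e_j}{|e_j|^2}\Big)S_j,\\
G_j=-\omega|\sigma_j-\zeta_{j-1}|^NS_j\nabla Q(\zeta_j)\cdot\nabla Q(\sigma_j),\qquad
\mu_j=s_j\mu_{*j},\qquad \mu_{*j}^{\frac{N-4}2}=\frac{2t_{j-1}M(\zeta_j)}{NG_j}.
\end{gather*}
Thus $z_j$ is close to a zero of $Q$, and $\xi_j$ is close to a zero of $W_{j-1}$.

The map from the coordinates to $(\theta_1,\dots,\theta_m)$ is triangular and is a local diffeomorphism. Everything below holds in a neighborhood of $\X$, for $\lambda$ small. \emph{All constants, and all terms $o(\cdot)$ as $\lambda\to0$, are uniform in $j$ and $m$.} Since $G_j\asymp1$, we have $t_1\asymp\delta_1^{N-2}$ and, for $j\ge2$,
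\begin{equation}\label{scales}
\mu_j\asymp\nu_j,\qquad t_j\asymp\mu_j^{N/2}\asymp t_{j-1}^{\frac N{N-4}}\lesssim t_{j-1}^3,\qquad|\xi_j-\xi_{j-1}|\le\frac2\rho\,\delta_{j-1}.
\end{equation}
In particular \eqref{speeds} holds, and $j\lesssim|\log t_j|$. When we work at level $j$, the symbol $O^*(\cdot)$ denotes a bound up to a fixed power of $|\log t_j|$.

We fix $\gamma=0.72$. The inequalities $\frac23<\gamma<\frac{11}{15}$ and $2\gamma>\frac75$ give
\begin{equation}\label{gamma}
t_{j}^{\gamma}=o(\beta_{j+1}),\qquad t_j^{2\gamma}=o(\mu_jt_j),\qquad O^*\big(\beta_j\mu_j^{\frac{N-2}2}\big)=o(t_j^\gamma)\quad(\text{the last for }j\ge2).
\end{equation}

\section{The finite-dimensional reduction}
Let $\Pi_j$ be the orthogonal projection of $H^1_0(\Omega)$ onto $PT_{\theta_j}$, and set $[w]_j=\int_\Omega\Theta_j^p|w|$. Note that $[w]_j\lesssim|w|_{2^*}$. If $\partial$ is one of $\delta_j\partial_{\delta_j},\delta_j\partial_{\xi_j},\partial_{z_j},\partial_{R_j}$, differentiating an orthonormal basis of $PT_{\theta_j}$ gives
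\begin{equation}\label{Pi}
\|\Pi_jw\|+\|(\partial\Pi_j)w\|\lesssim[w]_j .
\end{equation}
Instead of imposing orthogonality conditions we penalize them, and consider
\[
\J_j(u)=I(u)+\frac12\sum_{i\le j}\|\Pi_i(u-PW_i)\|^2 .
\]
By the \emph{$j$-th frame} we mean the change of variables $x\mapsto\xi_j+\delta_jR_jx$, with functions multiplied by $\delta_j^{(N-2)/2}$. In this frame $W_j$ becomes $Q_{z_j}$ and $\lambda$ becomes $t_j$. Let $L=2/\rho+2$.

\begin{prop}\label{Pred}
Let $\lambda$ be small and $u_0=0$. For every $j\ge1$ the functional $\J_j$ has a critical point $u_j=u_{j-1}+PW_j+\psi_j$, depending in a $C^1$ way on $\theta_1,\dots,\theta_j$, such that
\begin{equation}\label{psi}
\|\psi_j\|+[u_{j-1}]_j+\sum_{i<j}[PW_j]_i\le t_j^\gamma
\end{equation}
and, in the $j$-th frame,
\begin{equation}\label{C2}
\|u_j-Q_{z_j}\|_{C^{2,1/2}(B_L)}\lesssim t_j^\gamma .
\end{equation}
\end{prop}

We argue by induction, and we begin with the estimates needed at level $j\ge2$, assuming that $u_1,\dots,u_{j-1}$ have been found. We work in the $(j-1)$-th frame, translated so that $\xi_j=0$. We drop the index $j$ and write
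\[
v=u_{j-1},\qquad\tau=t_{j-1},\qquad d=\mu+|x|,\qquad \Xi=\mu^{\frac N2}(d^{1-N}+d^{2-N}).
\]
Then $W$ has scale $\mu$, and $t=\tau\mu^2$. The rescaled domain $\Omega'$ contains, and is contained in, balls of radius comparable to $1/\delta_{j-1}$.

From now on, at any level $j\geq1$, we let $\partial$ denote one of
\begin{equation}\label{partial}
\delta_j\partial_{\delta_j},\qquad\delta_{j-1}\partial_{\xi_j},\qquad\partial_{z_j},\qquad\partial_{R_j},
\end{equation}
and we put $Z=\partial W_j$. For $j\ge2$ we have $|Q(z)|\le\alpha=O^*(\mu)$. Together with the maximum principle this gives
\begin{equation}\label{point}
|W|+\mu|Z|=O^*(\Xi),\qquad|PW-W|+\mu|PZ-Z|=O^*\big(\mu^{\frac N2}\delta_{j-1}^{N-2}\big)\quad\text{in }\Omega' .
\end{equation}
The last quantity is $O^*(\Xi)$ pointwise, and $O^*(t)$ in $L^{2^*}(\Omega')$.

Next, $Q_{z_{j-1}}(e_j/|e_j|^2)=|e_j|^{N-2}\beta B_j$. So \eqref{C2} at level $j-1$ and \eqref{gamma} give
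\begin{equation}\label{vsmall}
|v(x)|\lesssim\beta+|x|\quad\text{in }B_1,\qquad |v|_{2^*}\lesssim j .
\end{equation}

\begin{lem}\label{Lest}
With this notation, and with integrals over $\Omega'$,
\begin{gather}
|\Xi^{p-1}v|_r+\big||v|^{p-1}\Xi\big|_r+\tau|\Xi|_r+[v]_j+\sum_{i<j}[\Xi]_i=O^*\big(\beta\mu^{\frac{N-2}2}\big),\label{E1}\\
\int\min\{\Xi^{p-1}v^2,\ \Xi^2|v|^{p-1}\}=O^*\big(\mu^{\frac N2+\frac76}\big).\label{E2}
\end{gather}
\end{lem}
\begin{proof}
Outside $B_1$ the $L^{2^*}$-norm of $\Xi$ is $O(\mu^{N/2})$, and the $L^r$-norm of $\Theta_j^p$ is $O(\mu^{(N+2)/2})$. By H\"older's inequality this region contributes $O^*(\mu^N)$ to \eqref{E2}, and $O^*(\mu^{N/2})$ to each term of \eqref{E1} except the third. Its contribution to the third term is $O^*(\tau\mu^{N/2}\delta_{j-1}^{-1/2})=O^*(\mu^{N/2})$, because $\tau=\lambda\delta_{j-1}^2$.

In $B_1$ we have $\Xi\asymp\mu^{N/2}d^{1-N}$, $|v|+|v|^{p-1}\lesssim\beta+d$, and $\Theta_i\lesssim1$ for $i<j$. Direct integration over $B_1$ gives
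\[
|\Xi^{p-1}|_r+|\Theta_j^p|_1\lesssim\mu^{\frac{N-2}2},\qquad|\Xi|_r\lesssim\mu^2,\qquad
|d\,\Xi^{p-1}|_r+|d\,\Xi|_r+|d\,\Theta_j^p|_1+|\Xi|_1=O^*(\mu^{\frac N2}).
\]
This proves \eqref{E1}.

For \eqref{E2} we may replace $v$ first by $d$ and then by $\beta$. With $d$, the minimum is at most the geometric mean $(d\,\Xi)^{N/(N-2)}$. Its integral is $O^*(\mu^{25/6})$ if $N=5$ and $O^*(\mu^{9/2})$ if $N=6$. With $\beta$, the integral is at most $\beta^2\int\Xi^{4/3}\lesssim\mu^{11/3}$ if $N=5$, and at most $\beta^{9/5}\int\Xi^{6/5}=O^*(\mu^{21/5})$ if $N=6$.
\end{proof}

At the first level we work in the original variables and set $h=W_1-PW_1$. Then, with $\delta=\delta_1$ and $\Theta=\Theta_1$,
\begin{equation}\label{first}
\delta|Z|\lesssim\Theta,\qquad|h|+|PZ-Z|\lesssim\delta^{\frac{N-2}2},\qquad|\Theta^{p-1}|_r+|\Theta|_r=O^*(\delta^{\frac{N-2}2}).
\end{equation}
Since $\lambda\asymp\delta^{N-4}$, it follows that
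\begin{equation}\label{first2}
|\Theta^{p-1}h|_r+\lambda|\Theta|_r=O^*(t_1^{5/6}).
\end{equation}

\begin{lem}\label{Llin}
The operator $\J_j''(u_{j-1}+PW_j)$ on $H^1_0(\Omega)$ is invertible, with uniformly bounded inverse.
\end{lem}
\begin{proof}
Put $u=u_{j-1}+PW_j$. The operator is $\mathrm{Id}-(-\Delta)^{-1}(\lambda+f'(u))+\sum_{i\le j}\Pi_i$. We have
\[
|f'(A+B)-f'(A)-f'(B)|\lesssim|AB|^{\frac{p-1}2},
\]
and $|u_{i-1}W_i|_{N/(N-2)}=O^*(\mu_i^{(N-2)/2})$ for $i\geq2$, by \eqref{point} and \eqref{vsmall}. Adding the levels one at a time, we obtain for some $c>0$
\[
\Big|f'(u)-\sum_{i\le j}f'(W_i)\Big|_{N/2}\lesssim\sum_{i\le j}t_i^c=o(1).
\]
It is therefore enough to invert $\mathrm{Id}-\sum_{i\le j}\mathcal B_i$, where $\mathcal B_i=(-\Delta)^{-1}f'(W_i)-\Pi_i$.

Each $\mathrm{Id}-\mathcal B_i$ has a uniformly bounded inverse $\mathrm{Id}+\mathcal S_i$. Otherwise, passing to the limit in the $i$-th frame and using the compactness of $(-\Delta)^{-1}f'(Q_z)$, we would find a nonzero element of the kernel of $-\Delta-f'(Q_z)$ that is orthogonal to this kernel. The operators are self-adjoint, and $\mathcal S_i=\mathcal B_i(\mathrm{Id}+\mathcal S_i)=(\mathrm{Id}+\mathcal S_i)\mathcal B_i$.

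Let $a_i=\Theta_i^{(p-1)/2}$, and define $\mathcal T_i:L^2\to H^1_0$ by $\mathcal T_ig=(-\Delta)^{-1}(a_ig)$. Then $\mathcal B_i=\mathcal T_i\mathcal M_i\mathcal T_i^*$, where $\mathcal T_i$ and $\mathcal M_i:L^2\to L^2$ are uniformly bounded. Moreover $\mathcal T_i^*\mathcal T_l=a_i(-\Delta)^{-1}a_l$, and $|a_i|_q\lesssim\delta_i^{N/q-1}$ for $q>N/2$. By the Hardy--Littlewood--Sobolev inequality, for $i<l$,
\[
\|\mathcal B_i\mathcal B_l\|\lesssim|a_i|_{4N/3}\,|a_l|_{4N/5}\lesssim(\delta_l/\delta_i)^{1/4}.
\]
Hence $\sum_{i\ne l}\|\mathcal B_i\mathcal B_l\|^{1/2}=o(1)$. By the Cotlar--Stein lemma $\sum_l\mathcal S_l$ is uniformly bounded. Finally
\[
\Big(\mathrm{Id}-\sum_i\mathcal B_i\Big)\Big(\mathrm{Id}+\sum_l\mathcal S_l\Big)=\mathrm{Id}-\sum_{i\ne l}\mathcal B_i\mathcal S_l=\mathrm{Id}+o(1),
\]
and the claim follows by self-adjointness.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Pred}]
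For $j=1$, \eqref{first2} gives $\|\nabla\J_1(PW_1)\|=o(t_1^\gamma)$. For $j\ge2$, since $\nabla\J_{j-1}(v)=0$,
\[
\nabla\J_j(v+PW)=(-\Delta)^{-1}\big[f(W)+f(v)-f(v+PW)-\tau PW\big]+\sum_{i<j}\Pi_iPW+\Pi_jv .
\]
By \eqref{Pi}, \eqref{point}, \eqref{E1} and \eqref{gamma}, this is $o(t_j^\gamma)$. So are the last two terms on the left of \eqref{psi}. The map $\J_j''$ is Lipschitz near $v+PW$, with constant $O(j)$. Lemma \ref{Llin}, the contraction principle and the implicit function theorem now give $\psi_j$, with $\|\psi_j\|=o(t_j^\gamma)$.

Let $q_i=\Pi_i(u_j-PW_i)$ for $i\le j$. Since $u_j-PW_i=u_{i-1}+\psi_i+\sum_{i<l\le j}(PW_l+\psi_l)$, we have
\begin{equation}\label{qi}
\|q_i\|\lesssim[u_j-PW_i]_i\lesssim t_i^\gamma .
\end{equation}
In the $j$-th frame, the function $g=u_j-Q_{z_j}$ solves
\[
-\Delta g=f(Q_{z_j}+g)-f(Q_{z_j})+t_j(Q_{z_j}+g)+\sum_{i\le j}\Delta q_i .
\]
On $B_{2L}$, the Lipschitz norm of $\Delta q_i$ is $O(\|q_i\|(\delta_j/\delta_i)^{(N+2)/2})$. The sum of these norms is $O(t_j^\gamma)$.

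Also $|g|_{L^{2^*}(B_{2L})}\lesssim t_j^\gamma$. Indeed $g=u_{j-1}+\psi_j+(PW_j-W_j)$. For $j\geq2$, the first term is $O(\beta\mu^{(N-2)/2})$ on $B_{2L}$ by \eqref{vsmall}. The last term is controlled by \eqref{point} or \eqref{first}. Since the $L^{2^*}$-norm of $g$ is small, Moser iteration and Schauder estimates yield \eqref{C2}.
\end{proof}

We define the reduced energy $\F(\theta_1,\dots,\theta_m)=\J_m(u_m)$. Let $w_j=u_m-PW_j$ and $q_j=\Pi_jw_j$. As $u_m$ is a critical point of $\J_m$, for any derivative with respect to $\theta_j$ we have
\begin{equation}\label{dF}
\partial\F=-\langle q_j,PZ\rangle+\langle q_j,(\partial\Pi_j)w_j\rangle .
\end{equation}

\begin{lem}\label{Lnat}
At a critical point of $\F$, the function $u_m$ solves \eqref{BN}.
\end{lem}
\begin{proof}
Suppose $q_j\ne0$. We can choose a combination of the derivatives in \eqref{Pi}, with bounded coefficients, for which $PZ=q_j/\|q_j\|$. Then \eqref{dF}, \eqref{Pi} and \eqref{qi} give $0=-\|q_j\|(1+O(t_j^\gamma))$, which is absurd. Thus $\nabla I(u_m)=-\sum_jq_j=0$.
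\end{proof}

\section{Proof of the existence result}
We first compute the gradient of $\F$, each level with its own precision. Put
\[
\Phi_1=\frac{(N-2)\omega}2\,\delta_1^{N-2}Q(z_1)^2H(\xi_1,\xi_1)-\frac\lambda2\delta_1^2M(z_1).
\]
For $j\ge2$, write $\theta_j=(\mu,\xi,z,R)$ in the $(j-1)$-th frame, let $V=Q_{z_{j-1}}$, and put
\[
\Phi_j=-(N-2)\omega\,\mu^{\frac{N-2}2}Q(z)V(\xi)-\omega\,\mu^{\frac N2}R\nabla Q(z)\cdot\nabla V(\xi)-\frac{t_{j-1}}2\mu^2M(z).
\]

\begin{prop}\label{Pgrad}
Let $1\le j\le m$ and let $\partial$ be as in \eqref{partial}. Then
\[
\partial\F=\partial\Phi_j+o(t_j)+o\big(\beta_j\mu_j^{\frac{N-2}2}\big)\,|\partial Q(z_j)| ,
\]
where the last term is absent if $j=1$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to the top level.} By \eqref{Pi}, \eqref{qi} and \eqref{gamma}, the second term in \eqref{dF} is $O(t_j^{2\gamma}/\mu_j)=o(t_j)$. By \eqref{psi}, replacing $u_m$ with $u_j$ changes $q_j$ by $O(t_{j+1}^\gamma)=O(t_j^2)$. Since $\|PZ\|\lesssim1/\mu_j$, we may assume $m=j$.

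Subtracting the equations $\nabla\J_j(u_j)=0$ and $\nabla\J_{j-1}(u_{j-1})=0$, we get
\[
-q_j=\nabla I(u_j)-\nabla I(u_{j-1})+\sum_{i<j}\Pi_i(PW_j+\psi_j).
\]
By \eqref{point} and \eqref{E1}, $\sum_{i<j}\|\Pi_iPZ\|\lesssim t_j^\gamma/\mu_j$. So the last sum contributes $O(t_j^{2\gamma}/\mu_j)$ to $\langle q_j,PZ\rangle$, and
\begin{equation}\label{top}
\partial\F=\big(I'(u_j)-I'(u_{j-1})\big)[PZ]+o(t_j).
\end{equation}

\emph{Step 2: the levels $j\ge2$.} We use the notation of Lemma \ref{Lest}. Let $\psi'=\psi+PW-W$, so that $u_j=W+v+\psi'$ and $|\psi'|_{2^*}\lesssim t^\gamma$. By \eqref{elem},
\[
f(u_j)-f(v)=f(W)+f'(W)(v+\psi')+\mathcal E,
\]
where
\[
\mathcal E=O^*\big(\min\{\Xi^{p-2}v^2,\ \Xi|v|^{p-1}\}+\Xi^{p-2}\psi'^2+|v|^{p-1}|\psi'|+|\psi'|^p\big).
\]
Since $\langle PW,PZ\rangle=\int f(W)PZ$ and $\langle\psi,PZ\rangle=\int f'(W)Z\psi$, the main term in \eqref{top} equals
\begin{multline*}
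-\int f'(W)Zv-\tau\int PW\,PZ-\int f'(W)(v+\psi)(PZ-Z)\\
-\int f'(W)(PW-W)PZ-\tau\int\psi\,PZ-\int\mathcal E\,PZ .
\end{multline*}
Multiply the last four integrals by $\mu$, and use \eqref{point} and Lemma \ref{Lest}. They are respectively
\[
O^*(t^{1+\gamma}),\qquad O^*\Big(\mu^{\frac N2}\int\Xi^p\Big)=O^*(\mu^{N-1}),\qquad O^*(t^{2\gamma}),\qquad O^*\big(t^{2\gamma}+\mu^{\frac N2+\frac76}\big).
\]
All of these are $o(\mu t)$. Again by \eqref{point},
\[
\int_{\Omega'}PW\,PZ=\int_{\R^N}WZ+O^*(\mu^{N-1})=\tfrac12\,\partial\big(\mu^2M(z)\big)+o(\mu^2).
\]

It remains to treat $\int f'(W)Zv=\partial\int f(W)v$. The region outside $B_{1/2}$ contributes $O^*(\mu^{Np/2-1})=o(t)$. So we may cut $v$ off inside $B_1$ and apply Lemma \ref{Lexp}, whose error is $o(t)$. This gives $\partial\Phi_j$, with $v$ in place of $V$. By \eqref{C2} and \eqref{gamma}, $v-V=o(\beta)$ in $C^2(B_1)$. Replacing $v$ by $V$ therefore costs
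\[
o\big(\beta\mu^{\frac{N-2}2}\big)\big(|\partial Q(z)|+\alpha+\mu\big).
\]
Since $\alpha\beta=o(\mu)$, the claim follows.

\emph{Step 3: the first level.} Now $u_1=W-h+\psi$, and
\[
f(u_1)=f(W)+f'(W)(\psi-h)+O\big(\Theta^{p-2}(\psi^2+h^2)+|\psi|^p\big).
\]
We repeat the computation of Step 2, using \eqref{first}, \eqref{first2}, $\int_\Omega\Theta^{p-1}\lesssim\delta^2$ and $|Z|\lesssim\delta^{(N-2)/2}(\delta+|x-\xi|)^{1-N}$ in $\Omega$. The result is
\[
I'(u_1)[PZ]=\int_\Omega f'(W)Zh-\lambda\int_{\R^N}WZ+O\big(\delta^{N-1}+t^{2\gamma}/\delta+\lambda\delta^{N-2}\big),
\]
and the error is $o(t)$. By the maximum principle, $h=\delta^{(N-2)/2}Q(z)H(\cdot,\xi)+O(\delta^{N/2})$ in $C^3_{loc}(\Omega)$. Lemma \ref{Lexp} and the symmetry of $H$ then give $\partial\F=\partial\Phi_1+o(t)$.
\end{proof}

We now regard $\F$ as a function on $\X$. Write $\X=\X^+\times\X^-$, where the coordinates of $\X^+$ are $\xi_1$, the $s_j$ and the $A_j-B_j$, and the coordinates of $\X^-$ are all the others. Both factors are compact manifolds with corners.

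\begin{lem}\label{Lface}
Along each face of $\X$ there is a vector field $Y$ which points strictly outward and is tangent to the other faces. It satisfies $Y\F>0$ if the face comes from $\partial\X^+$, and $Y\F<0$ if it comes from $\partial\X^-$.
\end{lem}
\begin{proof}
Each $Y$ will be a bounded field in the coordinates of a single level $j$. It also moves $\theta_l$ for $l>j$, and we first show that this is negligible.

By the recursive definitions, $Y$ changes $\log\delta_l$, $z_l$, $R_l$ and $\xi_l$ at rates at most $C^l$. Proposition \ref{Pgrad} gives $\delta_{l-1}\partial_{\xi_l}\F=O^*(t_l)$, and it bounds the other derivatives \eqref{partial} at level $l$ by $O(t_l^\gamma)$. Since $1/\delta_{l-1}\le t_{l-1}^{-1/2}\lesssim t_l^{-1/6}$, the levels $l>j$ contribute to $Y\F$ at most
\begin{equation}\label{later}
C\sum_{l>j}C^lt_l^\gamma\lesssim t_j^2 .
\end{equation}

Let $\vartheta_q(s)=\frac12s^2-\frac1qs^q$. For $q\in\{\frac52,3,4\}$ this function is positive on $[\frac12,\frac54]$, and $\vartheta_q'(\frac12)>0>\vartheta_q'(\frac54)$.

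\emph{First level.} We have
\[
\Phi_1=-\lambda M\delta_*^2\,\vartheta_{N-2}(s_1),\qquad \lambda M\delta_*^2=c\,\lambda^{\frac{N-2}{N-4}}\Big(Q(z_1)^2M(z_1)^{-\frac{N-2}2}H(\xi_1,\xi_1)\Big)^{-\frac2{N-4}} .
\]
Take as $Y$ the outer normal in the variable $s_1$, $\xi_1$ or $z_1$. Then $Y\Phi_1\ge ct_1$ on the faces $s_1\in\{\frac12,\frac54\}$ and $H=H_0$. By the choice of $\varepsilon$, $Y\Phi_1\le-ct_1$ on the face $Q(z_1)=\varepsilon$. Moving $z_1$ affects no other face, since the constraint $|\sigma_2-\zeta_1|\ge\rho$ is never active. Proposition \ref{Pgrad} and \eqref{later} give the same signs for $Y\F$.

\emph{Level $j\ge2$.} We drop the index $j$. In the $(j-1)$-th frame $\xi=e/|e|^2$, and
\[
V(\xi)=|e|^{N-2}Q(x),\qquad\nabla V(\xi)=|e|^N\Big(\mathrm{Id}-2\frac{e\otimes e}{|e|^2}\Big)\nabla Q(x)-(N-2)|e|^{N-2}Q(x)\,e .
\]
Consequently
\begin{equation}\label{model}
\Phi_j=-K\alpha\beta\,AB-t_{j-1}M(\zeta)\mu_*^2\,\vartheta_{N/2}(s)+\mathcal R,\qquad K=(N-2)\omega|e|^{N-2}\mu^{\frac{N-2}2}.
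\end{equation}
The derivatives of $\mathcal R$ in $\sigma,S,s$ are $o(t)$, and its derivatives in $A$ and $B$ are $O(t\beta)$. Note that $K\alpha\beta\asymp t\beta|\log\nu|$. This is $o(t)$, but it is much larger than $t\beta$.

Consider first the fields $\partial_A\pm\partial_B$. They move $\theta_j$ at rate $O(\beta)$ in the units \eqref{partial}, and they move $Q(z)$ at rate $\alpha$. So the errors in Proposition \ref{Pgrad} and in \eqref{later} are $o(K\alpha\beta)$, and
\[
(\partial_A\pm\partial_B)\F=-K\alpha\beta\,\big(B\pm A+o(1)\big).
\]
Hence $\F$ decreases outward on $|A+B|=1$, and increases outward on $|A-B|=1$.

The remaining fields act on $\sigma,S,s$ and leave $Q(z)$ unchanged. For them, $Y\F$ is the derivative of the second term of \eqref{model}, up to $o(t)$. This term is comparable to $-t$ and increases outward on $s\in\{\frac12,\frac54\}$. For fixed $s$ and $\zeta$, it is a negative multiple of $G^{-4/(N-4)}$. It thus suffices to find, on the last two faces, outward fields with $Y\log G\le-c<0$.

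On the face $-Sn(\zeta)\cdot n(\sigma)=\frac12$, we rotate $S$ so as to decrease this scalar product. On the face $|\sigma-\zeta_{j-1}|=\rho$, we move $\sigma$ along $\Sigma$ towards $\zeta_{j-1}$ with unit speed, and we rotate $S$ so that the scalar product stays constant. Then $Y\log G\le-\frac N{2\rho}+C$, where $C$ depends only on $Q$. This is negative because $\rho$ is small. Neither field affects any other face.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Suppose that $\F$ has no critical point in $\X$. By Lemma \ref{Lface} and a partition of unity, there is a Lipschitz vector field along which $\F$ strictly decreases, which points strictly inward on the faces coming from $\partial\X^+$, and strictly outward on those coming from $\partial\X^-$.

By compactness, every orbit reaches $\X^+\times\partial\X^-$ in bounded time. By transversality, the time needed depends continuously on the initial point. Starting from $\{\text{point}\}\times\X^-$ and projecting, we obtain a retraction of $\X^-$ onto $\partial\X^-$. This is impossible for a compact manifold with boundary, as one sees from homology with $\mathbb Z_2$ coefficients. So $\F$ has a critical point, and by Lemma \ref{Lnat} the function $u=u_m$ solves \eqref{BN}.

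We take $Q^j=Q_{z_j}(R_j^{-1}\,\cdot)$ and $w=\sum_j\psi_j$. The bubbles $Q^j$ are regular by Lemma \ref{Lreg}, and $\|w\|\lesssim t_1^\gamma\lesssim\lambda$. The conditions on $\delta_j$ and $\xi_j$ follow from \eqref{scales}. By \eqref{psi}, $\sum_{i<l}|\langle PW_i,PW_l\rangle|=o(1)$, and hence $\|u\|^2\ge m/C$. In the first frame $u-Q_{z_1}\to0$ in $L^{2^*}$ on bounded sets outside any fixed ball centered at $\xi_2$. Therefore $u$ changes sign.

Finally, fix a small $\varrho>0$. By \eqref{psi} and \eqref{point}, the norm of $u-PW_1$ in $L^{2^*}(\Omega\setminus B_\varrho(\xi_1))$ is $O(t_1^\gamma)=o(\delta_1^{(N-2)/2})$. On this set the potential $\lambda+|u|^{p-1}$ tends to zero in $L^{N/2}$. Elliptic regularity gives
\[
\delta_1^{-\frac{N-2}2}u-Q(z_1)\big(|x-\xi_1|^{2-N}-H(x,\xi_1)\big)\to0\quad\text{in }C^1\big(\overline\Omega\setminus B_{2\varrho}(\xi_1)\big),
\]
uniformly in $m$. Since $Q(z_1)\ge\varepsilon$, Hopf's lemma for the Green function shows that $u>0$ in $\Omega\setminus B_{2\varrho}(\xi_1)$.
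\end{proof}

\section{Proof of the nonexistence result}
As in \cite{IP}, we use a Pohozaev identity on a sphere separating two bubbles. Here, however, we need the identities of all conformal vector fields, and the radius must be adapted to the solution.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We put the origin at $\xi_m$ and rescale by $\delta_{m-1}$. Then $-\Delta u=\tau u+f(u)$ with $\tau\to0$. Let $\mu=\delta_m/\delta_{m-1}$, $d=\mu+|x|$ and, in this section, $Q=Q^m$. Along a subsequence, $u\to V$ in $C^2_{loc}(\R^N\setminus\{0\})$, where $V$ is a translate of $Q^{m-1}$. Also $\mu^{(N-2)/2}u(\mu\,\cdot)\to Q$ in $C^2_{loc}(\R^N)$. We assume, for a contradiction, that
\begin{equation}\label{alt}
\text{either}\quad N\le4,\qquad\text{or}\quad V(0)\ne0\ \text{ and }\ a_Q\ne0 .
\end{equation}
The second alternative holds when both bubbles have one sign.

\emph{Step 1: expansion between the two bubbles.} If $L$ is large, $|x|^2(\tau+|u|^{p-1})$ is as small as we like on $\{L\mu\le|x|\le1/L\}$. This follows from the smallness of the $L^{2^*}$-norm there and from elliptic regularity. Comparing with the supersolutions $|x|^{-\kappa}$ and $|x|^{2-N+\kappa}$, for a small $\kappa>0$, we get
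\[
|u|\lesssim d^{-\kappa}+\mu^{\frac{N-2}2-\kappa}d^{2-N+\kappa}\quad\text{in }B_2 .
\]
Inserting this in Green's formula gives $|u|\lesssim1+\mu^{(N-2)/2}d^{2-N}$ in $B_1$.

Write $u=u'+u''$, where $u''$ is the Newtonian potential of the restriction of $\tau u+f(u)$ to $B_{\sqrt\mu}$. Then $\Delta u'$ is bounded in $B_1$. So $u'$ is bounded in $C^{1,1/2}(B_{1/2})$ and converges to $V$ in $C^1$. The source of $u''$ is $O(\mu^{(N+2)/2}d^{-N-2})$, and we can expand its potential up to the dipole term. For $\mu\le|x|\le\frac12$ we obtain
\begin{equation}\label{neck}
u=A+B\cdot x+\frac a{|x|^{N-2}}+\frac{b\cdot x}{|x|^N}+O\Big(|x|^{\frac32}+\mu^{\frac{N+1}2}|x|^{\frac12-N}\Big),
\end{equation}
together with the corresponding estimate for the gradient. By dominated convergence,
\[
A\to V(0),\qquad B\to\nabla V(0),\qquad\mu^{-\frac{N-2}2}a\to a_Q,\qquad\mu^{-\frac N2}b\to b_Q .
\]

\emph{Step 2: choice of the radius.} Define $\varrho$ and $\Lambda$ by
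\[
\Lambda=|A|+\varrho=|a|\varrho^{2-N}+\mu^{\frac N2}\varrho^{1-N}.
\]
Then $\mu\ll\varrho\ll1$ and $\Lambda\lesssim1$. By \eqref{neck}, along a subsequence $\hat u=u(\varrho\,\cdot)/\Lambda$ converges in $C^1_{loc}(\R^N\setminus\{0\})$ to
\[
h=h'+h'',\qquad h'=A_0+B_0\cdot y,\qquad h''=a_0|y|^{2-N}+b_0\cdot y\,|y|^{-N}.
\]
We claim that $h'\not\equiv0$ and $h''\not\equiv0$. If $A_0=0$, then $\varrho/\Lambda\to1$ and $V(0)=0$. So $B_0=\nabla V(0)\ne0$, because $V$ is regular. If $a_0=0$, then $|a|=o(\mu^{N/2}/\varrho)$, whence $a_Q=0$. So $b_0=b_Q\ne0$, because $Q$ is regular.

Next we show that
\begin{equation}\label{mass}
\int_{B_\varrho}u^2\lesssim\Lambda^2\varrho^{N-2}.
\end{equation}
By \eqref{neck}, the left-hand side is at most a constant times
\[
\Lambda^2\varrho^N+\mu^2+a^2\int_\mu^\varrho s^{3-N}ds .
\]
Multiplying the two expressions for $\Lambda$ gives $\Lambda^2\varrho^{N-2}\ge\mu^{N/2}+|A||a|$. By \eqref{alt} and $N\le6$, this is at least $c\mu^2$. The last term above is $O(\mu^2)$ if $N\ge5$. It is $O(\Lambda^2\varrho^3)$ if $N=3$, and $O(\Lambda^2\varrho^4|\log\mu|)$ if $N=4$. For $N=4$ we also have $\varrho\le\Lambda\lesssim\mu\varrho^{-2}$, so that $\varrho^2|\log\mu|\to0$. This proves \eqref{mass}.

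\emph{Step 3: the Pohozaev identities.} For a conformal vector field $X$ of $\R^N$ let $\mathcal Dv=X\cdot\nabla v+\frac{N-2}{2N}(\dv X)v$. Integration by parts gives, for $v\in C^2(\overline B_1)$,
\[
\int_{B_1}\Delta v\,\mathcal Dv=\mathcal P_X(v):=\int_{\partial B_1}\Big(\partial_\nu v\,\mathcal Dv-\frac12|\nabla v|^2X\cdot\nu-\frac{N-2}{4N}v^2\,\partial_\nu\dv X\Big).
\]
We apply this to $\hat u$. The critical nonlinearity produces only a boundary term, and therefore
\[
\mathcal P_X(\hat u)=O\Big(\tau\varrho^2+\varrho^2\Lambda^{p-1}+\tau\Lambda^{-2}\varrho^{2-N}\int_{B_\varrho}u^2\Big).
\]
By \eqref{mass} this tends to zero. Hence $\mathcal P_X(h)=0$ for every $X$.

To compute $\mathcal P_X(h)$, we smooth $h''$ inside $B_{1/2}$ and use the identity above. We have $\mathcal P_X(h'')=0$, as one sees by moving the sphere to infinity; for $N=3$ the leading term there vanishes by parity. Since $\mathcal Dh'$ is harmonic, what remains is
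\[
0=-\mathcal P_X(h)=(N-2)\omega\,a_0\,\mathcal Dh'(0)+\omega\,b_0\cdot\nabla\mathcal Dh'(0).
\]
Take for $X$ the translations, the fields $2(e\cdot y)y-|y|^2e$, the rotations and the dilation. We find respectively
\[
a_0B_0=0,\qquad A_0b_0=0,\qquad b_0\wedge B_0=0,\qquad(N-2)^2a_0A_0+N\,b_0\cdot B_0=0 .
\]
If $a_0\ne0$, the first and last relations give $B_0=0$ and $A_0=0$. If $a_0=0$, then $b_0\ne0$. The second relation then gives $A_0=0$, and the last two give $B_0=0$. In both cases $h'\equiv0$, which contradicts Step 2.
\end{proof}

\end{document}
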